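\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\renewcommand{\i}{\sqrt{-1}}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[The generalized K\"ahler cone]{The generalized K\"ahler cone, harmonic
currents, and Lyapunov exponents}
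\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the positive cone of every compact generalized K\"ahler manifold
with split tangent bundle. A class contains a generalized K\"ahler metric if and
only if it is positive on the harmonic currents of each of the two foliations.
The proof rests on a global existence theorem for a forced pluriclosed flow. For
flat flag bundles over a curve we compute the cone exactly. It is given by the
formula for the K\"ahler cone, with the Harder-Narasimhan polygon replaced by the
Lyapunov polygon of the monodromy. As a consequence, the Calabi-Yau theorem does
not extend to the Bismut-Ricci forms of pluriclosed metrics in a fixed Aeppli
class, even on ruled surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{2n},g,J_\pm)$ be a compact generalized K\"ahler manifold
\cite{GHR,Gua}, so that the two K\"ahler forms satisfy
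\begin{align*}
d^c_{J_+}\gw_{J_+}=-d^c_{J_-}\gw_{J_-},\qquad dd^c_{J_+}\gw_{J_+}=0,
\end{align*}
and suppose $[J_+,J_-]=0$. The tangent bundle is then a sum $T_+\oplus T_-$ of two
holomorphic foliations \cite{AG}, and the metric can be deformed by a single
function through the operator
\begin{align*}
\square f=\i\del_+\delb_+f-\i\del_-\delb_-f .
\end{align*}
Streets \cite{S1} showed that in this setting the pluriclosed flow of \cite{ST1}
is a deformation of this kind. He introduced the corresponding cohomology space
$\HH$, together with the cone $\PP\subset\HH$ of classes which contain a metric.
Both conjectures of \cite{S1} are phrased in terms of this cone: the flow should
exist until its class leaves $\PP$, and a Calabi-type theorem should hold in each
class of $\PP$.

To use such statements one has to know the cone. In K\"ahler geometry it is
described by the theorem of Demailly-P\u{a}un \cite{DP}. The positive Aeppli cone
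of a complex surface is described in \cite{ST2}, and the problem of describing it
in higher dimensions is raised in \cite[\S3.3]{S2}. The cone $\PP$ was studied for
$n=2$ by Fang-Jordan \cite{FJ}; in that dimension every compatible conformal
class contains a generalized K\"ahler metric, found by solving a linear equation.
We know of no earlier description for $n>2$. Our first theorem gives one in all
dimensions. A \emph{harmonic current} of $T_\pm$ is a nonzero positive
$\del\delb$-closed current of bidimension $(1,1)$ directed by $T_\pm$ (see
\S\ref{s:currents}).

\begin{thm}\label{t:main}
Let $(M^{2n},g,J_\pm)$ be a compact generalized K\"ahler manifold with
$[J_+,J_-]=0$, and let $[\phi]\in\HH$, where $\phi=\phi_++\phi_-$. The following
are equivalent.
\begin{enumerate}
\item $[\phi]\in\PP$, that is, $\phi+\square f>0$ for some $f\in C^\infty(M)$.
\item There are $u,v\in C^\infty(M)$ such that $\phi+\square u$ is positive on
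$T_+$ and $\phi+\square v$ is positive on $T_-$.
\item $S(\phi)>0$ for every harmonic current $S$ of $T_+$ or of $T_-$.
\end{enumerate}
\end{thm}

\begin{rmk}
The content of the theorem is that the two unrelated functions in (2) can be
replaced by one. Duality alone does not give this: applied to (1), the Hahn-Banach
theorem asks for positivity on all \emph{pairs} of positive directed currents with
$\del\delb S_+=\del\delb S_-$. Moreover the statement is false if $\phi$ is not
pluriclosed (Remark \ref{r:false}).
\end{rmk}

Harmonic currents which are not closed are really needed in (3), and they make
$\PP$ a dynamical object. Let $\Sigma$ be a compact Riemann surface of genus at
least two, with a K\"ahler form $\gw_\Sigma$ of area one. Given
$\rho:\pi_1(\Sigma)\to SL(d,\mathbb C)$, $d\geq2$, let $E_\rho$ be the associated
flat bundle and $M_\rho$ its bundle of complete flags. The horizontal and vertical
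foliations split $TM_\rho$. The space $H^{1,1}(M_\rho,\mathbb R)$ has the basis
$\gw_\Sigma,\xi_1,\dots,\xi_{d-1}$, where $-\xi_j$ is the first Chern class of the
tautological bundle of rank $j$. Let $\lambda_1\geq\dots\geq\lambda_d$ be the
Lyapunov exponents of $E_\rho$ along Brownian motion, normalized as in
\S\ref{s:flag}.

\begin{thm}\label{t:lyap}
The manifold $M_\rho$ is generalized K\"ahler for this splitting. Passing to Aeppli
classes identifies $\HH$ with $H^{1,1}(M_\rho,\mathbb R)$, and
\begin{align*}
\PP=\Big\{\sum_j a_j\xi_j+b\,\gw_\Sigma\ \Big|\ a_1,\dots,a_{d-1}>0,\quad
b>\sum_j a_j(\lambda_1+\dots+\lambda_j)\Big\}.
\end{align*}
\end{thm}

\begin{rmk}
The K\"ahler cone of $M_\rho$ is given by the same formula with the
Harder-Narasimhan slopes of $E_\rho$ in place of the $\lambda_j$ \cite{BP}. On a
K\"ahler manifold every positive Aeppli class is a K\"ahler class
\cite[Lemma 2.1]{S3}. The resulting inclusion of $\PP$ in the K\"ahler cone is, for
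compact curves, the inequality of Eskin-Kontsevich-M\"oller-Zorich \cite{EKMZ}
between the two polygons. We will see in \S\ref{s:calabi} that the inclusion can be
strict. The relation between Lyapunov exponents and cohomology classes of harmonic
currents is due to Deroin-Dujardin \cite{DD} and Daniel-Deroin \cite{DaDe}.
\end{rmk}

The gap between the two cones has a consequence for general pluriclosed metrics.
Write the pluriclosed flow as $\del_t\gw=-P(\gw)$, so that $P(\gw)$ is the
$(1,1)$-part of the Bismut-Ricci form. Streets \cite{S3} recently proved the maximal
existence conjecture for this flow on K\"ahler manifolds, and its convergence to
the Calabi-Yau metric when $c_1=0$. It is natural to expect that Yau's theorem
\cite{Yau} extends as well, so that $P$ can be prescribed uniquely in each positive
Aeppli class. This is false.

\begin{thm}\label{t:calabi}
There is a ruled surface $M$ with the following properties.
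\begin{enumerate}
\item There are pluriclosed metrics $\gw_\eps$, $\eps>0$, with $P(\gw_\eps)$
independent of $\eps$, whose Aeppli classes converge to a K\"ahler class as
$\eps\to0$, while no sequence $\gw_{\eps_i}$ with $\eps_i\to0$ converges to a
metric.
\item The map $\gw\mapsto([\gw],P(\gw))$ is not a bijection from the set of
pluriclosed metrics to the set of pairs consisting of a positive Aeppli class and a
smooth real $(1,1)$-form in the Aeppli class of $P$.
\end{enumerate}
\end{thm}

\begin{rmk}
We note the limits of these results. Theorem \ref{t:main} assumes that $M$ has one
generalized K\"ahler metric. Theorem \ref{t:calabi} does not decide whether it is
existence or uniqueness that fails. It does not contradict the Calabi-type
conjecture of \cite{S1}, which concerns classes in $\PP$. The conjectures of
\cite{S1} are neither used nor proved here.
\end{rmk}

To prove Theorem \ref{t:main} we run the pluriclosed flow with a large multiple of
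$\phi$ as a forcing term. The scalar equation is nonconvex. The usual obstacle is
that the Laplacian of the potential contains the traces of the inverse metric on
$T_+$ and on $T_-$ with opposite signs, so that the potential cannot control both.
We treat the two foliations differently. We absorb $v$ into $\phi$, and the forcing
then produces a large good term in the Schwarz lemma on $T_-$. We use $u$ to build
a barrier which controls $T_+$. This barrier has the wrong sign on $T_-$, but the
error is independent of the size of the forcing and can be absorbed. The result is
a lower bound for the metric. The remaining estimates adapt those of
Streets-Warren \cite{SW} and Jordan-Streets \cite{JS}; we give proofs because of
the forcing term.

The paper is organized as follows. In \S\ref{s:back} we fix notation and discuss
harmonic currents. In \S\ref{s:ev} we define the forced flow and compute evolution
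equations. The a priori estimates occupy \S\ref{s:est} and \S\ref{s:harnack}. The
three theorems are proved in \S\ref{s:main}, \S\ref{s:flag} and \S\ref{s:calabi}.

\section{Background}\label{s:back}

\subsection{Commuting complex structures}

We work on the complex manifold $(M,J_+)$, and refer to \cite{AG,S1} for the facts
in this subsection. The bundles $T_\pm=\ker(J_+\pm J_-)$ are holomorphic and
integrable, of complex ranks $k_\pm$. We assume $k_\pm\geq1$, since otherwise (1)
and (2) in Theorem \ref{t:main} are the same statement. There are adapted
holomorphic coordinates $(z,w)$, with $z$ along $T_+$ and $w$ along $T_-$, whose
transition maps have the form $(z'(z),w'(w))$. Thus $d=d_++d_-$ and
$d_\pm=\del_\pm+\delb_\pm$. The indices $a,b,c,e$ refer to $z$, the indices
$p,q,r,s$ to $w$, and $i,j$ to both. From now on the subscripts $\pm$ denote the
components of a tensor along $T_\pm$.

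A real $(1,1)$-form $\phi=\phi_++\phi_-$ with no mixed component is
\emph{formally generalized K\"ahler} if
\begin{align}\label{e:formal}
d_+\phi_+=0,\qquad d_-\phi_-=0,\qquad
\del_-\delb_-\phi_++\del_+\delb_+\phi_-=0 .
\end{align}
The positive forms of this kind are exactly the K\"ahler forms, with respect to
$J_+$, of the generalized K\"ahler metrics on $(M,J_\pm)$. For such a metric one has
\cite[Proposition 3.2]{S1}
\begin{align}\label{e:P}
P(\gw)=-\square\log\frac{\det g_+}{\det g_-}.
\end{align}
The space $\HH$ is the space of solutions of (\ref{e:formal}) modulo
$\square C^\infty(M)$, and $\PP$ is the set of classes which have a positive
representative. Since
\begin{align}\label{e:aeppli}
\i\del\delb f+\square f=\i\,(\del\delb_+f-\delb\del_+f),
\end{align}
there is a natural map from $\HH$ to Aeppli cohomology. We will use the local
potentials of \cite{GHR}.

\begin{lemma}\label{l:pot}
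A form satisfying (\ref{e:formal}) is locally $\square F$ for a smooth real function
$F$.
\end{lemma}

\begin{proof}
After shrinking a polydisc, the equation $\i\del\delb\psi=\eta$ for closed real
$\eta$ is solved by a continuous linear operator. Applied in one group of variables,
this operator commutes with derivatives in the other. First solve
$\i\del_+\delb_+F_1=\phi_+$. The form $\phi_-+\i\del_-\delb_-F_1$ is $d_-$-closed
and pluriharmonic in $z$, so it equals $\i\del_-\delb_-F_2$ with $F_2$ pluriharmonic
in $z$. Take $F=F_1-F_2$.
\end{proof}

\subsection{Harmonic currents}\label{s:currents}

\begin{defn}
A \emph{harmonic current} of $T_\pm$ is a nonzero linear functional $S$ on the
continuous real sections of $\Lambda^{1,1}T_\pm^*$ which is nonnegative on
semipositive sections and satisfies $S(\i\del_\pm\delb_\pm\psi)=0$ for all
$\psi\in C^\infty(M)$. We denote the set of these by $\cS_\pm$, and write
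$S(\phi)=S(\phi_\pm)$.
\end{defn}

The number $S(\phi)$ depends only on $[\phi]\in\HH$. The next lemma is the standard
duality argument (cf.\ \cite{Sul}).

\begin{lemma}\label{l:HB}
Let $\eta$ be a continuous real section of $\Lambda^{1,1}T_\pm^*$. There is
$\psi\in C^\infty(M)$ with $\eta+\i\del_\pm\delb_\pm\psi>0$ on $T_\pm$ if and only
if $S(\eta)>0$ for all $S\in\cS_\pm$.
\end{lemma}

\begin{proof}
Necessity is clear. If there is no such $\psi$, the affine space
$\eta+\i\del_\pm\delb_\pm C^\infty(M)$ misses the open convex cone of positive
sections. By the Hahn-Banach theorem some functional $S$ is positive on the cone and
nonpositive on the affine space. It is then constant on the affine space, so
$S\in\cS_\pm$ and $S(\eta)\leq0$.
\end{proof}

\section{Evolution equations}\label{s:ev}

Fix a generalized K\"ahler metric $h$ with K\"ahler form $\gw_0$, a formally
generalized K\"ahler form $\phi$, and a constant $B>0$. We consider the equation
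\begin{align}\label{e:flow}
\dot f=\log\frac{\det g_+\det h_-}{\det h_+\det g_-},\qquad
\gw_t=\gw_0+tB\phi+\square f>0,\qquad f(0)=0,
\end{align}
where $g$ is the metric of $\gw_t$. By (\ref{e:P}) it gives
$\del_t\gw=-P(\gw)+P(\gw_0)+B\phi$. Set
\begin{align*}
\Delta=g^{\bar ji}\del_i\del_{\bar j},\qquad L=\del_t-\Delta,\qquad
\gs_\pm=\tr_{g_\pm}h_\pm,\qquad
\str\eta=\tr_{g_+}\eta_+-\tr_{g_-}\eta_- .
\end{align*}
Then $\Delta\psi=\str\square\psi$. The linearization of (\ref{e:flow}) is $L$, so
the equation is strictly parabolic and has a smooth solution on a maximal interval
$[0,T)$.

\begin{lemma}\label{l:scalar}
For any $u\in C^\infty(M)$,
\begin{align*}
L\big(B^{-1}\dot f-u\big)=\str(\phi+\square u),\qquad
L\big(t\dot f-f\big)=k_+-k_--\gs_++\gs_- .
\end{align*}
\end{lemma}

\begin{proof}
Differentiating (\ref{e:flow}) gives $\ddot f=\str\dot\gw$, that is,
$L\dot f=B\str\phi$. This proves the first identity. The second follows from
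$L(t\dot f-f)=tL\dot f+\Delta f$ and $\Delta f=\str(\gw_t-\gw_0-tB\phi)$.
\end{proof}

For a local function $G$ with values in positive Hermitian matrices, put
\begin{align*}
\NN(G)=LG+g^{\bar ji}G_iG^{-1}G_{\bar j}
=\Big(\dot GG^{-1}-g^{\bar ji}\del_{\bar j}(G_iG^{-1})\Big)G,
\end{align*}
where $L$ acts on each entry and subscripts denote derivatives. Let $G^\vee$ be the
transpose of $G^{-1}$.

\begin{lemma}\label{l:N}
The operator $\NN$ has the following properties.
\begin{enumerate}
\item $\NN(UGU^*)=U\NN(G)U^*$ if $U$ is holomorphic, invertible and independent of
$t$.
\item $\NN(G^\vee)$ is the transpose of $-G^{-1}\NN(G)G^{-1}$.
\item If $G_0$ is a second such function and $\gs=\tr(GG_0^{-1})$, then
\begin{align*}
L\log(1+\gs)\leq
\frac{\tr\big(\NN(G)G_0^{-1}\big)-\tr\big(GG_0^{-1}\NN(G_0)G_0^{-1}\big)}{1+\gs}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from the second expression for $\NN$, and (2) from
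\begin{align*}
L(G^{-1})=-G^{-1}\Big(LG+g^{\bar ji}\big(G_iG^{-1}G_{\bar j}
+G_{\bar j}G^{-1}G_i\big)\Big)G^{-1}.
\end{align*}
For (3) we may assume by (1) that at the given point $G_0=I$ and its first spatial
derivatives vanish. There
\begin{align*}
L\gs=\tr\NN(G)-\tr\big(G\,\NN(G_0)\big)-g^{\bar ji}\tr(G_iG^{-1}G_{\bar j}).
\end{align*}
The Cauchy-Schwarz inequality gives
$|\del\gs|_g^2\leq\gs\,g^{\bar ji}\tr(G_iG^{-1}G_{\bar j})$. Now use
$L\log(1+\gs)=(1+\gs)^{-1}L\gs+(1+\gs)^{-2}|\del\gs|^2_g$.
\end{proof}

By Lemma \ref{l:pot} we can cover $M$ by finitely many adapted charts such that
$\gw_0=\square F_0$ and $\phi=\square F$ near the closure of each. In such a chart
let
\begin{align*}
\Psi=F_0+tBF+f,\qquad \Theta=BF-\log\frac{\det h_+}{\det h_-},
\end{align*}
and define matrices $A=(\Psi_{a\bar b})=g_+$, $D=(-\Psi_{p\bar q})=g_-$ and
$\beta=(\Psi_{ap})$. Then $\Theta$ is a fixed smooth function, and
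\begin{align}\label{e:local}
\dot\Psi=\log\det A-\log\det D+\Theta,\qquad \square\Theta=B\phi+P(\gw_0).
\end{align}
Following \cite{SW,JS} (see also \cite{GJS}), we introduce the positive Hermitian
matrix
\begin{align}\label{e:W}
W=\begin{pmatrix}A+\beta D^\vee\beta^*&\beta D^\vee\\
D^\vee\beta^*&D^\vee\end{pmatrix}
=\begin{pmatrix}I&\beta\\0&I\end{pmatrix}
\begin{pmatrix}A&0\\0&D^\vee\end{pmatrix}
\begin{pmatrix}I&0\\\beta^*&I\end{pmatrix}.
\end{align}

\begin{lemma}\label{l:W}
Along (\ref{e:flow}) one has
\begin{align*}
\NN(g_\pm)\geq\big(B\phi+P(\gw_0)\big)_\pm,\qquad \NN(W)\leq C(\gs_++\gs_-)W,
\end{align*}
where $C$ depends only on $\Theta$, $h$ and the chart.
\end{lemma}

\begin{proof}
Fix a point of spacetime. After linear changes of $z$ and of $w$ we may assume that
$A$ and $D$ are the identity there. We sum over repeated indices. Applying two
coordinate derivatives $\del',\del''$ to (\ref{e:local}) gives, at the point,
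\begin{align}\label{e:two}
L(\del'\del''\Psi)=-\del'\Psi_{c\bar e}\,\del''\Psi_{e\bar c}
+\del'\Psi_{r\bar s}\,\del''\Psi_{s\bar r}+\del'\del''\Theta .
\end{align}
We also have
\begin{align*}
(A_iA_{\bar i})_{a\bar b}&=\Psi_{ac\bar e}\Psi_{e\bar b\bar c}
+\Psi_{ar\bar e}\Psi_{e\bar b\bar r},\\
(A_i\beta_{\bar i})_{ap}&=\Psi_{ac\bar e}\Psi_{pe\bar c}
+\Psi_{ar\bar e}\Psi_{pe\bar r},\\
(\beta_{\bar i}D_i^T)_{ap}&=-\Psi_{ar\bar e}\Psi_{pe\bar r}
-\Psi_{ar\bar s}\Psi_{ps\bar r}.
\end{align*}
Combining these with (\ref{e:two}) yields the first and third of the identities
\begin{gather}\label{e:three}
\begin{split}
\NN(A)_{a\bar b}&=\Psi_{ar\bar i}\overline{\Psi_{br\bar i}}+\Theta_{a\bar b},\\
\NN(D)_{p\bar q}&=\Psi_{cp\bar i}\overline{\Psi_{cq\bar i}}-\Theta_{p\bar q},\\
\big(L\beta+A_i\beta_{\bar i}+\beta_{\bar i}D_i^T\big)_{ap}&=\Theta_{ap}.
\end{split}
\end{gather}
The second follows from the first by the symmetry
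\begin{align}\label{e:sym}
(z,w,\Psi,\Theta)\mapsto(w,z,-\Psi,-\Theta)
\end{align}
of (\ref{e:local}). The quadratic terms in the first two identities are
semipositive, which proves the inequality for $\NN(g_\pm)$.

By (\ref{e:W}) and Lemma \ref{l:N}(1) with constant $U$, we may subtract a constant
from $\beta$ and assume that it vanishes at the point. There, writing $K=D^\vee$,
\begin{align*}
W_i=\begin{pmatrix}A_i&\beta_i\\(\beta_{\bar i})^*&K_i\end{pmatrix},\qquad
LW=\begin{pmatrix}LA-\beta_i(\beta_i)^*-\beta_{\bar i}(\beta_{\bar i})^*&
L\beta-\beta_iK_{\bar i}-\beta_{\bar i}K_i\\ \ast&LK\end{pmatrix},
\end{align*}
where $\ast$ is determined by Hermitian symmetry. Since $K_i=-D_i^T$, Lemma
\ref{l:N}(2) and (\ref{e:three}) give
\begin{align*}
\NN(W)=\begin{pmatrix}\NN(A)-\beta_{\bar i}(\beta_{\bar i})^*&
L\beta+A_i\beta_{\bar i}+\beta_{\bar i}D_i^T\\
\ast&\NN(K)+(\beta_{\bar i})^*\beta_{\bar i}\end{pmatrix}
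=\begin{pmatrix}(\Theta_{a\bar b})&(\Theta_{ap})\\
\ast&(\Theta_{p\bar q})^T\end{pmatrix}.
\end{align*}
Here $W=I$, and the entries on the right are second derivatives of $\Theta$ along
$g$-unit vectors. They are therefore bounded by $C(\gs_++\gs_-)$.
\end{proof}

\begin{lemma}\label{l:schwarz}
There is a constant $C_1>0$, depending only on $h$, such that
\begin{align*}
L\log(1+\gs_\pm)\leq C_1(\gs_++\gs_-)
-B\,\frac{\tr\big(g_\pm^{-1}\phi_\pm g_\pm^{-1}h_\pm\big)}{1+\gs_\pm}.
\end{align*}
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:N}(3) with $G=g_\pm^\vee$ and $G_0=h_\pm^\vee$, so that
$\gs=\gs_\pm$. By Lemma \ref{l:N}(2) and Lemma \ref{l:W},
\begin{align*}
\tr\big(\NN(G)G_0^{-1}\big)\leq
-B\tr\big(g_\pm^{-1}\phi_\pm g_\pm^{-1}h_\pm\big)+C\gs_\pm^2,
\end{align*}
where $C$ bounds $P(\gw_0)$. Up to sign, $\NN(G_0)$ is the $g$-trace of the Chern
curvature of $G_0$. Hence $\NN(G_0)\geq-C(\gs_++\gs_-)G_0$ with $C$ depending only
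on $h$. The lemma follows.
\end{proof}

\section{A priori estimates}\label{s:est}

\subsection{Setup}\label{s:setup}

Suppose that $\phi$ satisfies condition (2) of Theorem \ref{t:main}. Replacing
$\phi$ by $\phi+\square v$ and $u$ by $u-v$, we may assume $v=0$. Choose constants
$\delta,C_0>0$ with
\begin{align}\label{e:setup}
\phi_-\geq\delta h_-,\qquad(\phi+\square u)_+\geq\delta h_+,\qquad
-C_0h\leq\phi\leq C_0h,\qquad\phi+\square u\leq C_0h .
\end{align}
None of $\delta,C_0,C_1$ depends on $B$, and we now fix $B$ so that
\begin{align}\label{e:B}
\kappa:=\frac{\delta B}{k_-}\geq C_1\Big(2+\frac{C_0}{\delta}\Big).
\end{align}
In this section and the next we assume that the maximal time $T$ is finite. The
letter $C$ denotes constants which may depend on all of these data, on $T$, and on
the solution on $[0,T/2]$, but not on $t\in[0,T)$. Put
\begin{align*}
Y=t\dot f-f,\qquad Z=B^{-1}\dot f-u,\qquad\Phi_\pm=\log(1+\gs_\pm)\geq0 .
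\end{align*}
We have $\tr(g_-^{-1}\phi_-g_-^{-1}h_-)\geq\delta\gs_-^2/k_-$ and
$\gs_-^2/(1+\gs_-)\geq\gs_--1$. Lemmas \ref{l:scalar} and \ref{l:schwarz} therefore
give
\begin{gather}\label{e:four}
\begin{split}
LY&=-\gs_++\gs_-+k_+-k_-,\\
LZ&\geq\delta\gs_+-C_0\gs_-,\\
L\Phi_-&\leq C_1\gs_++(C_1-\kappa)\gs_-+\kappa,\\
L\Phi_+&\leq(C_1+C_0B)\gs_++C_1\gs_- .
\end{split}
\end{gather}

\subsection{Estimate for the potential and its time derivative}

\begin{lemma}\label{l:fdot}
One has $f\leq C$ and $\dot f\leq C$ on $M\times[0,T)$.
\end{lemma}

\begin{proof}
At a spatial maximum of $f$ we have $(\square f)_+\leq0$ and $(\square f)_-\geq0$.
Hence $g_+\leq(1+TBC_0)h_+$ and $g_-\geq h_-$ there, so
$\dot f\leq k_+\log(1+TBC_0)$ there. This bounds $f$ from above. By (\ref{e:four})
and (\ref{e:B}),
\begin{align*}
L(\Phi_-+C_1Y)\leq(2C_1-\kappa)\gs_-+C\leq C .
\end{align*}
Since $\Phi_-\geq0$, the maximum principle gives $Y\leq C$. Thus $t\dot f\leq C$,
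which bounds $\dot f$ from above on $[T/2,T)$.
\end{proof}

\subsection{Metric lower bound}

\begin{prop}\label{p:lower}
One has $\gs_++\gs_-\leq C$ on $M\times[0,T)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:fdot}, $Z\leq C$. By (\ref{e:four}) and (\ref{e:B}),
\begin{align*}
L\Big(\Phi_--\frac{C_1}{\delta}Z\Big)\leq
\Big(C_1+\frac{C_1C_0}{\delta}-\kappa\Big)\gs_-+\kappa\leq\kappa .
\end{align*}
The maximum principle gives $\Phi_-\leq C_1\delta^{-1}Z+C\leq C$, so $\gs_-\leq C$.
With $C_2=(C_1+C_0B)/\delta$ it follows that
\begin{align*}
L(\Phi_+-C_2Z)\leq(C_1+C_2C_0)\gs_-\leq C .
\end{align*}
Therefore $\Phi_+\leq C_2Z+C\leq C$.
\end{proof}

\subsection{Metric upper bound}

\begin{prop}\label{p:upper}
One has $\tr_hg+|\del_+\del_-f|_h^2\leq C$ on $M\times[0,T)$.
\end{prop}

\begin{proof}
In each chart let $W_0$ be the matrix (\ref{e:W}) formed from $h_+$, $h_-$ and
$(F_0+tBF)_{ap}$ in place of $A$, $D$ and $\beta$. By the factorization in
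(\ref{e:W}),
\begin{align*}
\gs:=\tr(WW_0^{-1})=\tr_{h_+}g_+
+h^{\bar ba}g^{\bar qp}f_{ap}\overline{f_{bq}}+\gs_- .
\end{align*}
Since the transition maps are products, $f_{ap}$ is a tensor and $\gs$ is a globally
defined function. The matrix $W_0$ is smooth and positive for $t\in[0,T]$. By
Proposition \ref{p:lower} and Lemma \ref{l:W} we have $\NN(W_0)\geq-CW_0$ and
$\NN(W)\leq CW$. Lemma \ref{l:N}(3) gives $L\log(1+\gs)\leq C$, so $\gs\leq C$. This
argument uses only (\ref{e:local}) and the lower bound for $g$. It can thus be
repeated after the exchange (\ref{e:sym}), which gives $\tr_{h_-}g_-\leq C$. The two
bounds together prove the proposition.
\end{proof}

\section{Harnack estimate}\label{s:harnack}

We now obtain higher regularity by applying the Evans-Krylov argument to $W$, as in
\cite{SW}.

\begin{prop}\label{p:reg}
All derivatives of $f$ are bounded on $M\times[0,T)$.
\end{prop}

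\begin{proof}
We work in the interior of a chart and for $t\geq T/2$. By Propositions
\ref{p:lower} and \ref{p:upper}, $L$ is uniformly parabolic, $C^{-1}I\leq W\leq CI$,
and $\dot f$ and $f$ are bounded. Since $L\dot f=B\str\phi$ is bounded, the
Krylov-Safonov theorem \cite[Chapter VII]{Lie} gives a uniform parabolic
$C^\alpha$ bound for
\begin{align*}
\log\det W=\dot f+\log\frac{\det h_+}{\det h_-}.
\end{align*}
As $W$ ranges in a compact set of positive matrices, there are finitely many row
vectors $e_\nu$ such that the $e_\nu^*e_\nu$ span the Hermitian matrices and
$W^{-1}=\sum_\nu\gamma_\nu e_\nu^*e_\nu$ with $C^{-1}\leq\gamma_\nu\leq C$
(cf.\ \cite[Lemma 17.13]{GT}). The functions $W_\nu=e_\nu We_\nu^*$ satisfy
$LW_\nu\leq C$, because $LW\leq\NN(W)\leq CW$.

Let $Q_R$ be the backward parabolic cylinder of radius $R$ at a given point. Let
$M_\nu(R)$ and $m_\nu(R)$ be the supremum and infimum of $W_\nu$ on $Q_R$, and put
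$o(R)=\sum_\nu(M_\nu(R)-m_\nu(R))$. For $x,y\in Q_{4R}$, concavity of $\log\det$
gives
\begin{align*}
\sum_\nu\gamma_\nu(y)\big(W_\nu(y)-W_\nu(x)\big)
\leq\log\det W(y)-\log\det W(x)\leq CR^\alpha .
\end{align*}
For each $\mu$ in turn, let $W_\mu(x)$ tend to $m_\mu(4R)$. Summing the resulting
inequalities, we find
\begin{align}\label{e:osc}
o(4R)\leq C\sum_\nu\big(M_\nu(4R)-W_\nu(y)\big)+CR^\alpha,\qquad y\in Q_{4R}.
\end{align}
By the weak Harnack inequality \cite[Chapter VII]{Lie} there are $p>0$ and a
cylinder $Q'\subset Q_{4R}$ of radius $R$, earlier than $Q_R$, on which the
$L^p$-mean of $M_\nu(4R)-W_\nu$ is at most $C(M_\nu(4R)-M_\nu(R)+R^2)$. Taking the
$L^p$-mean of (\ref{e:osc}) over $Q'$ gives
\begin{align*}
o(4R)\leq C\big(o(4R)-o(R)+R^\alpha\big).
\end{align*}
Iteration gives a uniform parabolic H\"older bound for $W$, and hence for $g$.

Both $\Psi$ and its Euclidean Laplacian are bounded, so each first spatial
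derivative $\del'\Psi$ is bounded. By (\ref{e:local}) it satisfies
$L(\del'\Psi)=\del'\Theta$, and the coefficients of $L$ are H\"older continuous. The
Schauder estimates and the usual bootstrap finish the proof.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\begin{thm}\label{t:global}
With $\phi$ and $B$ as in \S\ref{s:setup}, the solution of (\ref{e:flow}) exists on
$[0,\infty)$.
\end{thm}

\begin{proof}
If $T<\infty$, then by Propositions \ref{p:lower} and \ref{p:reg} the potential
converges smoothly as $t\to T$ and the limiting form is positive. The solution then
extends past $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Clearly (1) implies (2), and (2) is equivalent to (3) by Lemma \ref{l:HB}. Assume
(2). For small $\eps>0$ the form $\phi-\eps\gw_0$ also satisfies (2). Apply Theorem
\ref{t:global} to the representative of its class chosen in \S\ref{s:setup}. At time
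$t=1/(B\eps)$ we obtain a positive form in the class
$[\gw_0]+\eps^{-1}[\phi-\eps\gw_0]=\eps^{-1}[\phi]$. Hence $[\phi]\in\PP$.
\end{proof}

In particular we obtain a formula for the time
$\tau^*=\sup\{t\geq0\mid[\gw_0-tP(\gw_0)]\in\PP\}$ which appears in the existence
conjecture of \cite{S1}.

\begin{cor}
With the convention $\inf\emptyset=\infty$,
\begin{align*}
\tau^*=\inf\Big\{\frac{S(\gw_0)}{S(P(\gw_0))}\ \Big|\
S\in\cS_+\cup\cS_-,\ S(P(\gw_0))>0\Big\}.
\end{align*}
\end{cor}

\begin{rmk}\label{r:false}
The last equation of (\ref{e:formal}) cannot be dropped. On a product of two compact
curves take a product metric $h$, a function $u$ which is not of the form
$u_1(z)+u_2(w)$, and $\phi=\gw_0-N\i\del_+\delb_+u$. Condition (2) holds with the
functions $Nu$ and $0$. If $\phi+\square f>0$, then Green's formula on the two
factors shows that $f-Nu$ is within a fixed $L^1$-distance of a function of $w$, and
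$f$ is within a fixed $L^1$-distance of a function of $z$. This is impossible for
large $N$.
\end{rmk}

\section{Proof of Theorem \ref{t:lyap}}\label{s:flag}

Write $M=M_\rho=(\widetilde\Sigma\times\Fl)/\pi_1(\Sigma)$, where $\Fl$ is the flag
manifold of $\mathbb C^d$. Let $T_+$ be horizontal and $T_-$ vertical, and let $J_-$
be obtained from the given complex structure by changing its sign on $T_+$. Fix a
Hermitian metric on $E_\rho$.

Define an operator $\cA$, on $\Sigma$ and along the horizontal leaves, by
$\frac{\i}{\pi}\del_+\delb_+\psi=(\cA\psi)\gw_\Sigma$. Consider the diffusion on
$\Sigma$ generated by $\cA$ and started from the area measure, and let $\Gamma_t$ be
the flat parallel transport along its path. The Lyapunov exponents are determined by
\begin{align}\label{e:lyap}
\Lambda_j:=\lambda_1+\dots+\lambda_j
=\lim_{t\to\infty}\frac1t\,\mathbb E\log\|\wedge^j\Gamma_t\| .
\end{align}

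Let $V_j(w)$ be a local holomorphic $j$-vector spanning the determinant of the
$j$-th space of the flag $w$, and put $\varphi_j=\frac1\pi\log|V_j|$. Two choices of
$\varphi_j$ differ by a pluriharmonic function of $w$. Hence
\begin{align*}
\xi_j=\i\del\delb\varphi_j,\qquad\zeta_j=-\square\varphi_j,\qquad
q_j=\cA\log|V_j|
\end{align*}
and $\del_+\varphi_j$ are globally defined. The form $\zeta_j$ is formally
generalized K\"ahler, with
\begin{align}\label{e:zeta}
(\zeta_j)_+=-q_j\gw_\Sigma,\qquad(\zeta_j)_-=(\xi_j)_- .
\end{align}
By (\ref{e:aeppli}), $\zeta_j$ and $\xi_j$ have the same Aeppli class.

\begin{lemma}\label{l:basis}
The classes of $\gw_\Sigma,\zeta_1,\dots,\zeta_{d-1}$ form a basis of $\HH$.
\end{lemma}

\begin{proof}
They are independent because their Aeppli classes are. Let $\phi$ satisfy
(\ref{e:formal}). For any compact curve in $\Fl$, the integral of $\phi_-$ over that
curve is a function on $\Sigma$. It is harmonic by (\ref{e:formal}), hence constant.
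After subtracting a combination of the $\zeta_j$, we may thus assume that $\phi_-$ is
exact on every fibre. Solving the fibrewise $\del\delb$-equation with mean zero and
subtracting an element of $\square C^\infty(M)$, we may assume $\phi_-=0$. Then
$\del_-\delb_-\phi_+=0$, so $\phi_+$ is pulled back from $\Sigma$, and its class is a
multiple of $[\gw_\Sigma]$.
\end{proof}

Through the formula $S(\psi\gw_\Sigma)=\int\psi\,dm$, the currents $S\in\cS_+$ with
$S(\gw_\Sigma)=1$ correspond to the probability measures $m$ on $M$ with
$\int\cA\psi\,dm=0$ for all $\psi\in C^\infty(M)$. These are the harmonic measures of
the foliation. By Garnett's theorem \cite{Gar,Can} they are invariant under the
leafwise diffusion $e^{t\cA}$. The following is a form of Furstenberg's formula
(cf.\ \cite{Fur,DaDe}).

\begin{lemma}\label{l:fur}
Every harmonic measure satisfies $\int q_j\,dm\leq\Lambda_j$ for all $j$. There is
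one for which equality holds for all $j$.
\end{lemma}

\begin{proof}
The function $\log|V_j|$ has bounded derivatives along each lifted leaf. Dynkin's
formula gives, for $x\in M$,
\begin{align}\label{e:dynkin}
\int_0^te^{s\cA}q_j(x)\,ds
=\mathbb E_x\log\frac{|(\wedge^j\Gamma_t)V_j|}{|V_j|}.
\end{align}
A harmonic measure $m$ projects to the area measure of $\Sigma$. Integrating
(\ref{e:dynkin}) against $m$ gives
$t\int q_j\,dm\leq\mathbb E\log\|\wedge^j\Gamma_t\|$, and the first claim follows.

Let $m_0$ be the probability measure which projects to the area measure and is
unitarily invariant on each fibre. For a linear map $\Gamma$ of Hermitian spaces,
the singular value decomposition gives a unit decomposable $j$-vector $V'$ with
$|(\wedge^j\Gamma)V|\geq\|\wedge^j\Gamma\|\,|\langle V,V'\rangle|$ for all $V$. The
mean of $\log|\langle V,V'\rangle|$ over unit decomposable $V$ is a finite constant.
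Hence by (\ref{e:dynkin}) the measures $m_t=\frac1t\int_0^tm_0e^{s\cA}\,ds$ satisfy
\begin{align*}
\int q_j\,dm_t\geq\frac1t\Big(\mathbb E\log\|\wedge^j\Gamma_t\|-C\Big),\qquad
\Big|\int\cA\psi\,dm_t\Big|\leq\frac2t\sup|\psi| .
\end{align*}
Any weak limit as $t\to\infty$ is the required measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lyap}]
Lemma \ref{l:basis} identifies $\HH$ with $H^{1,1}(M,\mathbb R)$. Let
$\phi=\sum_ja_j\zeta_j+b\,\gw_\Sigma$. If $[\phi]\in\PP$, then $\phi$ restricts to a
K\"ahler class on $\Fl$, so every $a_j$ is positive. Assume this from now on. Then
$\phi_->0$ by (\ref{e:zeta}). For large $b$ also $\phi_+>0$, so $M$ is generalized
K\"ahler and Theorem \ref{t:main} applies. It shows that $[\phi]\in\PP$ if and only
if
\begin{align*}
b-\sum_ja_j\int q_j\,dm>0
\end{align*}
for every harmonic measure $m$. By Lemma \ref{l:fur} this means
$b>\sum_ja_j\Lambda_j$.
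\end{proof}

\section{Proof of Theorem \ref{t:calabi}}\label{s:calabi}

Take $d=2$ and a representation $\rho_0$ with dense image in $SU(2)$. Its flat bundle
is stable \cite{NS}, and it preserves no set of one or two points of
$\mathbb{CP}^1$. Both properties are open, so they hold for some nearby $\rho$ which
is not conjugate into $SU(2)$. A subgroup of $SL(2,\mathbb C)$ which preserves a
probability measure on $\mathbb{CP}^1$ is relatively compact or preserves a set of at
most two points \cite{Fur}. Hence $\rho$ preserves no such measure.

Let $M=M_\rho$, and drop the index $j=1$ from the notation of \S\ref{s:flag}. We
have $\int\xi^2=0$ and $\int\xi\wedge\gw_\Sigma=1$. Since $E_\rho$ is stable of
degree zero, it has a Hermitian metric with flat Chern connection \cite{NS}. The
corresponding representative of $[\xi]$ is semipositive, and positive on the fibres.
So $[\xi+b\,\gw_\Sigma]$ is a K\"ahler class for every $b>0$.

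\begin{proof}[Proof of (1)]
As in \cite{AG,FJ}, Gauduchon's theorem \cite{Gau} provides for each $\eps>0$ a
function $\psi_\eps>0$ such that
\begin{align*}
\gw_\eps=\psi_\eps(\eps\,\gw_\Sigma+\xi_-)
\end{align*}
is pluriclosed, and hence generalized K\"ahler. We scale $\psi_\eps$ so that
$m_\eps=\psi_\eps\,\xi_-\wedge\gw_\Sigma$ is a probability measure. By (\ref{e:P}),
$P(\gw_\eps)$ does not depend on $\eps$. Moreover
\begin{align}\label{e:degen}
\int_M(\gw_\eps)_+\wedge\xi_-=\eps,
\end{align}
so no sequence with $\eps\to0$ converges to a metric.

The Aeppli class of $\gw_\eps$ is $[\xi+b_\eps\gw_\Sigma]$, where
\begin{align*}
b_\eps=\int_M\gw_\eps\wedge\xi=\int q\,dm_\eps+\eps .
\end{align*}
Theorem \ref{t:lyap} gives $b_\eps>\lambda_1$. The identity
$\int\gw_\eps\wedge\i\del\delb\psi=0$ gives $\int\cA\psi\,dm_\eps=O(\eps)$ for each
smooth $\psi$, so every weak limit of $m_\eps$ is harmonic. By Lemma \ref{l:fur},
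$b_\eps\to\lambda_1$.

It remains to show that $\lambda_1>0$. This is a case of Furstenberg's theorem, and
we recall an argument in the spirit of \cite{FS}. Write
$\gw_\eps=\xi+b_\eps\gw_\Sigma+\delb\alpha_\eps+\del\bar\alpha_\eps$ with
$\alpha_\eps\in\Lambda^{1,0}$. The form
$\gw_\eps+\del\alpha_\eps+\delb\bar\alpha_\eps$ is closed and cohomologous to
$\xi+b_\eps\gw_\Sigma$, so
\begin{align*}
2b_\eps=\int_M\gw_\eps^2+2\int_M\del\alpha_\eps\wedge\delb\bar\alpha_\eps .
\end{align*}
Both terms are nonnegative. Thus $\lambda_1\geq0$, and if $\lambda_1=0$ then
$\del\alpha_\eps\to0$ in $L^2$. In that case a weak limit of $\gw_\eps$ is a nonzero
closed positive current, which by (\ref{e:degen}) has only a $dw\wedge d\bar w$
component. This component is independent of $z$, and defines a nonzero
$\rho$-invariant measure on $\mathbb{CP}^1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
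Fix a K\"ahler metric on $M$ and an integer $m\geq4$. Let $\mathcal Z^m$ be the space
of pluriclosed real $(1,1)$-forms of Sobolev class $W^{m,2}$. It is the direct sum of
the harmonic forms and the Aeppli-trivial forms. Smooth forms are dense in it, as one
sees by applying the heat operator. Identify Aeppli classes with harmonic forms. On
the convex open set of positive forms in $\mathcal Z^{m+2}$ define
\begin{align*}
\mathcal F(\gw)=[\gw]+P(\gw)-P(\gw_1)\in\mathcal Z^m,
\end{align*}
where $\gw_1$ is the metric of part (1) with $\eps=1$. Since $P(\gw)-P(\gw_1)$ is
Aeppli-trivial, $\mathcal F$ encodes the map in the statement.

On pluriclosed metrics $P$ is a quasilinear operator with principal part
$-g^{\bar ji}\del_i\del_{\bar j}$ \cite{ST1}. By the elliptic estimates the
derivative of $\mathcal F$ has closed range and finite-dimensional kernel at every
point, so its index is constant. At the K\"ahler metric the derivative differs by a
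compact operator from $1+\Delta_{\delb}$. This operator commutes with $\del\delb$,
and so is an isomorphism $\mathcal Z^{m+2}\to\mathcal Z^m$. Hence $\mathcal F$ is
Fredholm of index zero.

Suppose that the map in (2) is bijective. Then there is a smooth pluriclosed metric
$\gw_*$ with $[\gw_*]=[\xi+\lambda_1\gw_\Sigma]$ and $P(\gw_*)=P(\gw_1)$. Choose a
finite-dimensional space $\mathcal Y\subset\mathcal Z^m$ of smooth forms which
contains the harmonic forms and is transverse to the range of the derivative of
$\mathcal F$ at $\gw_*$. Near $\gw_*$, the set
$\mathcal F^{-1}(\mathcal F(\gw_*)+\mathcal Y)$ is a manifold $\mathcal X$ of the same
dimension as $\mathcal Y$. By elliptic regularity it consists of smooth metrics, so
$\mathcal F$ is injective on it. By invariance of domain, $\mathcal F$ maps
$\mathcal X$ homeomorphically onto a neighborhood of $\mathcal F(\gw_*)$ in
$\mathcal F(\gw_*)+\mathcal Y$. The points $\mathcal F(\gw_\eps)=[\gw_\eps]$ lie in
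this affine space and converge to $\mathcal F(\gw_*)$. Injectivity forces
$\gw_\eps\in\mathcal X$ for small $\eps$, and then $\gw_\eps\to\gw_*$. This
contradicts (\ref{e:degen}).
\end{proof}

\end{document}
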